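\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\DST}{\textsc{Dst}}
\newcommand{\DS}[1]{\textsc{Distance-$#1$ Dominating Set}}
\newcommand{\RB}{\textsc{Distance-$r$ Red-Blue Dominating Set}}
\newcommand{\W}[1]{\mathsf{W}[#1]}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}

\title{Steiner Trees and Domination in Digraphs without Shallow Bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

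\begin{document}
\maketitle

\begin{abstract}
\noindent Kreutzer, Ossona de Mendez, Rabinovich and Siebertz gave a fixed-parameter algorithm for directed Steiner trees on classes of directed bounded expansion, and a polynomial kernel for distance-$r$ dominating sets when crowns are excluded as well. We determine how far these results extend on subgraph-closed classes. For both problems the obstructions are forms of the complete bipartite graph with all arcs directed from one side to the other.

For Steiner trees, parameterized by the number $k$ of non-terminals plus the diameter of the strong components of the terminals, we characterize the tractable classes, where the root is not counted as part of the digraph. For fixed diameter our algorithm takes time $2^{\Oof(k\log k)}n^{\Oof(1)}$, which is optimal under the Exponential Time Hypothesis.

For distance-$r$ dominating sets we obtain a kernel of size $\Oof(k^{4t^{2r}})$ on all digraphs that exclude the oriented $K_{t,t}$ with its arcs replaced by paths of length at most $r$. This covers every class of bounded expansion and every nowhere crownful class. For each fixed $r$ the degree is optimal up to a constant factor. Finally, we characterize the subgraph-closed classes on which the problem is fixed-parameter tractable for all $r$, and those on which it has polynomial kernels for all $r$. In contrast to undirected graphs, the two answers differ.
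\end{abstract}

\section{Introduction}

For undirected graphs it is known where sparsity stops being helpful for domination. On nowhere dense classes, \DS{r} is fixed-parameter tractable~\cite{DK} and has an almost linear kernel~\cite{Eick}. On every other subgraph-closed class it is $\W2$-hard for some $r$~\cite{Drange}.

Kreutzer and Tazari~\cite{KT} introduced two notions of sparsity for digraphs, \emph{directed bounded expansion} and \emph{nowhere crownfulness}. Their algorithmic theory was developed further in~\cite{KRSW}, in the paper of Kreutzer, Ossona de Mendez, Rabinovich and Siebertz~\cite{KORS} from which we start, and in its conference version with Muzi~\cite{KMORS}. Neither notion implies the other, and the kernelization results of these papers rely on the exclusion of crowns. We show that a single weaker condition suffices, the exclusion of \emph{shallow bicliques}, and that variants of this condition are also necessary. All lower bounds below are subject to the usual complexity assumptions.

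Our first subject is \textsc{Directed Steiner Tree} (\DST), parameterized by the number $k$ of non-terminals in a solution. Jones et al.~\cite{Jones} proved it tractable if the underlying graph excludes a topological minor, and also on degenerate digraphs if the terminals induce an acyclic digraph. In~\cite{KORS} it is shown to be tractable on classes of bounded expansion for the parameter $k+s$, where $s$ bounds the diameter of the strong components induced by the terminals. Theorem~\ref{thm:dst} gives the exact condition for this parameterization, and its algorithm applies in all three situations. For fixed $s$ the running time is $2^{\Oof(k\log k)}n^{\Oof(1)}$, whereas on bounded expansion classes it is single-exponential in $k$~\cite{KORS}. Theorem~\ref{thm:eth} shows that this loss is unavoidable, already for \textsc{Set Cover} on biclique-free set systems. The possibility of such a lower bound was raised by Guillemot~\cite{Gui} for the larger family of semi-ladder-free set systems.

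Next we study kernels for \DS{r}. Theorem~\ref{thm:kernel} gives a kernel of size $\Oof(k^{4t^{2r}})$ whenever the oriented $K_{t,t}$ has no subdivision in the input with paths of length at most $r$. In particular, the exclusion of crowns can be dropped from the kernelization theorem of~\cite{KORS}, and so can, alternatively, bounded expansion. For $r=1$ and undirected graphs, a kernel of this kind is due to Philip, Raman and Sikdar~\cite{PRS}. Building on a lower bound of Cygan, Grandoni and Hermelin~\cite{CGH}, we show that degree $\Omega(t^{2r})$ is necessary for every fixed $r$, even on classes of bounded expansion (Theorem~\ref{thm:degree}). Tractability criteria for domination are also known in terms of semi-ladders and co-matchings~\cite{FPST,Gui,CMR}. At radius $r$ these restrict the distance relation itself, while our hypothesis concerns subgraphs of the input.

The main tool is Theorem~\ref{thm:hom}: every vertex set has a large subset of which each vertex dominates either everything or only a small fraction. Such subsets are one-sided relatives of the $\varepsilon$-good sets of Malliaris and Shelah~\cite{MS}. They take the place of uniform quasi-wideness in the domination core method of Dawar and Kreutzer~\cite{DK}.

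Lastly, we classify subgraph-closed classes. For the red-blue problem and each single $r$, there is either a polynomial kernel or the problem is $\W2$-hard (Theorem~\ref{thm:rb}). For the uncolored problem, with all radii considered together, there are three cases: polynomial kernels, tractability without polynomial kernels, and $\W2$-hardness (Theorem~\ref{thm:tri}). This trichotomy holds for the single radius $1$, but we prove that it fails for the single radius $2$ (Theorem~\ref{thm:two}). A classification of the uncolored problem for a single radius $r\geq2$ remains open.

\section{Shallow Bicliques and Domination Cores}

Digraphs are finite and have no loops or parallel arcs. We write $\dist(u,v)$ for the length of a shortest directed path from $u$ to $v$, and $N_r^+(v)$ and $N_r^-(v)$ for the sets of vertices at distance at most $r$ from and to $v$. A vertex $v$ \emph{$r$-dominates} the vertices of $N^+_r(v)$. A \emph{source} is a vertex of in-degree $0$. A class is \emph{monotone} if it is closed under taking subgraphs. The size of the input is denoted by $n$.

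In \RB{} we are given $G$, sets $R,B\subseteq V(G)$ and an integer $k$, and we ask whether at most $k$ vertices of $B$ together $r$-dominate $R$. \DS{r} is the case $R=B=V(G)$. Note that there every solution contains all sources. The output of a kernel need not belong to the input class. Our kernel lower bounds hold even for \emph{compressions}, whose output may be an instance of any problem.

\medskip
\noindent\textbf{Shallow bicliques.}
Let $\vec K_{t,t}$ be the digraph $K_{t,t}$ with all arcs directed from one side to the other.

\begin{definition}
An \emph{$r$-biclique of order $t$} consists of distinct \emph{initial} vertices $a_1,\dots,a_t$ and \emph{final} vertices $b_1,\dots,b_t$ and, for all $i,j$, a directed path of length at most $r$ from $a_i$ to $b_j$. The interiors of these paths are pairwise disjoint and contain no initial or final vertex. The $j$th \emph{column} consists of $b_j$ and the interiors of the paths ending in $b_j$. A digraph is \emph{$(r,t)$-free} if it has no such subgraph.
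\end{definition}

This property is preserved when all arcs are reversed. A class has \emph{bounded expansion} if for each $r$ its depth-$r$ directed minors have bounded arc density. It is \emph{nowhere crownful} if for each $r$ some crown is not a depth-$r$ minor of any member; see~\cite{KT,KORS}. Here the crown of order $q$ has $q$ sinks and, for each pair of them, a source with arcs to both.

The digraph $\vec K_{t,t}$ has density $t/2$ and contains the crown of order $q$ if $t\geq q^2$. So for each $r$, classes of both kinds exclude some $\vec K_{t,t}$ as a depth-$r$ minor, and hence are $(r,t)$-free for some $t$. The converse fails: the $K_{2,2}$-free bipartite graphs, directed from one side to the other, are $(r,2)$-free for all $r$, have unbounded density and include all crowns.

\medskip
\noindent\textbf{Set systems.}
\textsc{Set Cover} is $\W2$-hard when parameterized by the solution size~\cite{FG}. Parameterized by the number of sets, it has no polynomial compression unless $\collapse$~\cite{DLS}. We always assume that each element lies in some set. For a set system $\SSS$, the digraph $G_\ell(\SSS)$ has a vertex $a_F$ for each set $F$, a vertex $b_x$ for each element $x$, and a private path of length $\ell$ from $a_F$ to $b_x$ whenever $x\in F$. For every vertex of $G_\ell(\SSS)$, the vertices $b_x$ reachable from it are all reachable from a single $a_F$.

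We use the sunflower lemma~\cite{ER} in the following form. Among more than $h\cdot h!\cdot p^h$ distinct non-empty sets of size at most $h$, there are $p$ whose pairwise intersections all equal one set $K$.

\medskip
\noindent\textbf{Domination cores.}
For $r\geq1$ and $t\geq2$ let
\[\sigma=\sigma(r,t)=1+t+\dots+t^r\leq 2t^r-1.\]
Our algorithms rest on the following theorem, which is proved in Section~\ref{sec:hom}. The number $M=M(r,t)=2^{\Oof(t^{3r})}$ is defined there explicitly.

\begin{theorem}\label{thm:core}
Given a digraph $G$, sets $R,B\subseteq V(G)$ with $R\neq\emptyset$, and integers $r,k\geq1$ and $t\geq2$, one can compute in polynomial time sets $Z\subseteq R$ and $A\subseteq B$ such that
\begin{enumerate}
\item every set of at most $k$ vertices that $r$-dominates $Z$ also $r$-dominates $R$, and
\item for every $v\in B$ there is an $a\in A$ with $N_r^+(a)\cap Z=N_r^+(v)\cap Z$.
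\end{enumerate}
If $G$ is $(r,t)$-free, then $|Z|\leq M(3k)^\sigma$ and $|A|\leq M(3|Z|)^\sigma$.
\end{theorem}

We call $N_r^+(v)\cap Z$ the \emph{trace} of $v$.

\section{Steiner trees}

\begin{definition}
An instance of \DST{} consists of a digraph $G$, a root $\rho$, a set $T\subseteq V(G)\setminus\{\rho\}$ of terminals and an integer $k$. Let $N=V(G)\setminus(T\cup\{\rho\})$. A solution is a set $S\subseteq N$ with $|S|\leq k$ such that $\rho$ reaches every terminal in $G[\{\rho\}\cup S\cup T]$. We write $s$ for the largest diameter of a strong component of $G[T]$.
\end{definition}

An \emph{$s$-inflated biclique of order $t$} consists of vertices $a_1,\dots,a_t$ and strongly connected subgraphs $C_1,\dots,C_t$ of diameter at most $s$, all pairwise disjoint, together with an arc from each $a_i$ into each $C_j$.

\begin{theorem}\label{thm:dst}
Let $\CCC$ be a monotone class, and consider the instances of \DST{} with $G-\rho\in\CCC$.
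\begin{enumerate}
\item If for every $s$ the $s$-inflated bicliques in $\CCC$ have bounded order, then \DST{} can be solved in time $2^{\Oof(k\log k)}n^{\Oof(1)}$, where the constant in the first exponent depends only on $s$ and $\CCC$. In particular, it is fixed-parameter tractable for the parameter $k+s$.
\item Otherwise \DST{} is $\W2$-hard for the parameter $k$, already for some fixed bound on $s$.
\end{enumerate}
\end{theorem}

The first part applies in particular when $G\in\CCC$. For the second part the root has to be exempt. For example, the class of digraphs without a directed path of length two contains every $\vec K_{t,t}$, yet \DST{} is trivial on it.

As in~\cite{Jones,KORS}, we concentrate on the \emph{source components}, the strong components of $G[T]$ that receive no arc from $\rho$ or from another component. Let $I$ be the digraph whose vertices are $N$ and the source components, with an arc from $v\in N$ to $C$ if $v$ has an arc into $C$. The next lemma combines a short list of covers with a Steiner tree subroutine. This scheme is also used for connected domination by Chatterjee et al.~\cite{Chat}.

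\begin{lemma}\label{lem:dst}
One algorithm solves, for every $t\geq2$, all instances for which $I$ is $(1,t)$-free in time $2^{\Oof(k\log k)}n^{\Oof(1)}$, where the constant in the first exponent depends only on $t$.
\end{lemma}

\begin{proof}
Let $R$ be the set of source components. We may assume $R\neq\emptyset$ and $k\geq1$. Call $S\subseteq N$ \emph{reachable} if $\rho$ reaches all of $S$ in $G[\{\rho\}\cup S\cup T]$.

A minimal solution is reachable. It dominates $R$ in $I$, since a path from $\rho$ can enter a source component only from $N$. Conversely, a reachable set of size at most $k$ that dominates $R$ is a solution, because every terminal can be reached within $G[T]$ from a source component or from an out-neighbor of $\rho$.

Apply Theorem~\ref{thm:core} to $I$ with $r=1$ and $B=N$. As $t$ is not known, we try all values up to $n$ and keep the run in which $A$ is smallest. Then the number of traces is bounded by a polynomial in $k$ that depends only on $t$.

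Enumerate the families of at most $k$ traces that cover $Z$. For each trace in the family, add to $G$ a new sink with arcs from all vertices of $N$ that have this trace. Give weight $1$ to the arcs entering $N$ and weight $0$ to all other arcs. The Dreyfus--Wagner recursion~\cite{DW} finds a lightest out-tree from $\rho$ containing the new sinks in time $3^kn^{\Oof(1)}$. We accept if its weight is at most $k$ for some family.

The vertices of $N$ in such a tree form a reachable set of size at most $k$ that dominates $Z$, and therefore $R$. Conversely, the traces of a minimal solution form one of the families, and for this family a tree of weight at most $k$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dst}]
A copy of $\vec K_{t,t}$ in $I$ gives an $s$-inflated biclique of order $t$ in $G-\rho$. So the first part follows from Lemma~\ref{lem:dst}.

Now assume that $\CCC$ contains $s_0$-inflated bicliques of every order. A \emph{template} $(W,K,x)$ consists of a strongly connected digraph $W$ on at most $2s_0+1$ vertices, a non-empty set $K\subseteq V(W)$ and a vertex $x\in V(W)$. Its \emph{$t$-flower} is obtained by gluing $t$ copies of $W$ along $K$. It is strongly connected and has diameter at most $4s_0$. Let $J_t$ consist of vertices $a_1,\dots,a_t$ and $t$ disjoint $t$-flowers, with an arc from $a_i$ to the $i$th copy of $x$ in every flower.

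\begin{claim}
There is a template for which $J_t\in\CCC$ for all $t$.
\end{claim}

Fix $t$, let $t_1$ be large in terms of $t$ and $s_0$, and take an $s_0$-inflated biclique in $\CCC$ of order much larger than $t_1$. Fix $c_j\in V(C_j)$ for every $j$. For $i\leq t_1$, let $x_{ij}$ be an out-neighbor of $a_i$ in $C_j$. Let $W_{ij}$ be the union of shortest paths in $C_j$ from $c_j$ to $x_{ij}$ and back.

For fixed $j$, many of the sets $V(W_{ij})$ pairwise intersect in one set $K_j\ni c_j$. This is clear if some set is repeated many times, and otherwise it follows from the sunflower lemma. The pairs $(W_{ij},x_{ij})$ fall into boundedly many classes under isomorphisms that fix $K_j$ pointwise. Hence $t$ of them form a $t$-flower. The template and the set of $t$ indices $i$ take a number of values bounded in terms of $t_1$ and $s_0$, so they agree for $t$ values of $j$. Thus $J_t\in\CCC$ for some template. There are finitely many templates and $J_t\subseteq J_{t+1}$, which proves the claim.

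Given an instance of \textsc{Set Cover}, take a subgraph of a large enough $J_t$ with one vertex $a_i$ for each set and one flower for each element. Keep the arc from $a_i$ to a flower exactly if the set contains the element. Make all flower vertices terminals, and add a root with arcs to all $a_i$. The solutions are exactly the set covers of size at most $k$, and $s\leq4s_0$.
\end{proof}

\begin{corollary}
\DST{} is fixed-parameter tractable for the parameter $k+s$ on every class of bounded expansion and on every nowhere crownful class.
\end{corollary}

\begin{proof}
An $s$-inflated biclique of order $t$ has $\vec K_{t,t}$ as a depth-$s$ minor.
\end{proof}

Lemma~\ref{lem:dst} also covers both results of~\cite{Jones}. If $s=0$, then $I$ is a subgraph of $G$. For any $s$, if $h$ vertices of $N$ all have arcs into the same $\binom h2$ source components, then the underlying graph of $G$ contains a subdivision of $K_h$.

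It remains to show that the running time is optimal. ETH denotes the Exponential Time Hypothesis.

\begin{theorem}\label{thm:eth}
Assuming ETH, \textsc{Set Cover} cannot be solved in time $2^{o(k\log k)}n^{\Oof(1)}$, even if any $9$ elements have at most $\binom{27}{3}=2925$ sets in common. The same lower bound holds for \DST{} with $s=0$, and for \DS{r} with any fixed $r$, on digraphs that are $(\ell,3000)$-free for every $\ell$.
\end{theorem}

\begin{proof}
Consider CNF formulas with $\nu$ variables in which each clause has at most three literals and each variable occurs in at most three clauses. By ETH, the sparsification lemma~\cite{IPZ} and the usual splitting of variables, there is a $c>0$ such that their satisfiability cannot be decided in time $\Oof(2^{c\nu})$. Fix $\eta\in(0,1/2)$ so small that at most $2^{c\nu/2}$ partial assignments assign at most $\eta\nu$ variables. Adding $\Oof(\sqrt\nu)$ unused variables, we assume $\nu=q^2$, and we split the variables into $q$ blocks of size $q$. Let
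\[m=\left\lfloor\frac{\log q}{10\log(4/\eta)}\right\rfloor=\Theta(\log\nu).\]
A \emph{tile} is an assignment to exactly $m$ variables of one block.

\begin{claim}
For large $q$, a block has a family of $\lceil q^{1.2}\rceil$ tiles such that any two of them share at most two variables, and every assignment to at least $\eta q$ variables of the block extends one of them.
\end{claim}

Choose the tiles independently and uniformly at random. Two tiles share three variables with probability at most $m^6/q^3$, so the first condition fails with probability $o(1)$. A fixed assignment to at least $\eta q$ variables extends a random tile with probability at least
\[\Bigl(\frac{\eta q-m}{2q}\Bigr)^m\geq(\eta/4)^m\geq q^{-0.1}.\]
So the second condition fails with probability at most $3^q\exp(-q^{1.1})=o(1)$. This proves the claim.

Exhaustive search finds such a family in time $2^{\Oof(q^{1.2}\log^2q)}=2^{o(\nu)}$. We use a copy of it in every block, and from now on only these tiles are considered.

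Let $\alpha$ be a partial assignment to at most $\eta\nu$ variables that leaves $km$ variables unassigned, for some integer $k$. We form an instance of \textsc{Set Cover} with parameter $k$. Its elements are the unassigned variables and the clauses not satisfied by $\alpha$. Each tile that uses only unassigned variables gives a set, which consists of its $m$ variables and of those clauses among the elements that it satisfies. We discard $\alpha$ if some element lies in no set.

A cover by at most $k$ sets must partition the $km$ unassigned variables. Its tiles therefore extend $\alpha$ to a satisfying assignment. Conversely, let $\beta$ be a satisfying assignment. In each block, greedily pick disjoint tiles that agree with $\beta$ until fewer than $\eta q$ variables are left. Let $\alpha$ be the restriction of $\beta$ to all variables left over. The chosen tiles form a cover for this $\alpha$.

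Take any $9$ elements. At most $27$ variables are among them or occur in them, and each variable accounts for at most $4$ elements. So a set containing all $9$ elements comes from a tile that uses three of these $27$ variables. Any three variables lie in at most one tile. Hence there are at most $\binom{27}3$ such sets.

Since $k\leq\nu/m$, we have $k\log k=\Oof(\nu)$. An algorithm with the stated running time would decide satisfiability in time $2^{c\nu/2+o(\nu)}$, a contradiction.

Finally, for such a set system $\SSS$, add to $G_r(\SSS)$ a source $z$ with arcs to all $a_F$. This source $r$-dominates everything except the vertices $b_x$. So there is a distance-$r$ dominating set of size at most $k+1$ exactly if there is a cover of size at most $k$. For \DST, take $r=1$, the root $z$ and the terminals $b_x$. In an $\ell$-biclique of order $3000$, the final vertices would be of the form $b_x$, and all initial vertices but at most one would be of the form $a_F$. This contradicts the bound above.
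\end{proof}

\section{Homogeneous sets and domination}\label{sec:hom}

In this section we prove Theorem~\ref{thm:core}. Fix $r\geq1$ and $t\geq2$, and put
\[h=\sigma+rt,\qquad p=h+t2^h,\qquad C=h^2\,h!\,p^h,\qquad M=2\bigl(2(r+1)C\bigr)^\sigma .\]
Since $h\leq3t^r$, we have $C=2^{\Oof(t^{2r})}$ and $M=2^{\Oof(t^{3r})}$.

\subsection{Finding a homogeneous set}

A \emph{center} of a set $X\subseteq V(G)$ is a vertex $w\notin X$ for which there are $t$ directed paths of length at most $r$ from $X$ to $w$ that pairwise share only $w$.

\begin{lemma}\label{lem:centers}
If $G$ is $(r,t)$-free and $|X|\leq\sigma$, then $X$ has at most $C$ centers.
\end{lemma}

\begin{proof}
Suppose there are more. For each center $w$, let $Y_w$ consist of $X$ and the vertices of its $t$ paths. Then $|Y_w|\leq h$, and as $w\in Y_w$, at most $h$ centers give the same set. By the sunflower lemma, there are $p$ centers whose sets pairwise intersect in one set $K$. We have $X\subseteq K$ and $|K|\leq h$, so at least $t2^h$ of these centers lie outside $K$.

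For each of them, shorten each of its paths so that it starts at its last vertex in $K$. The new first vertices form a $t$-element subset of $K$, and some subset arises for $t$ centers. Apart from their first vertices, the shortened paths to $w$ lie in $Y_w\setminus K$, and these sets are pairwise disjoint. We have found an $r$-biclique of order $t$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:hom}
Given $G$, $r$, $t$, a rational $\varepsilon\in(0,1]$ and a non-empty set $Z\subseteq V(G)$, one can compute in polynomial time a non-empty set $U\subseteq Z$ such that every vertex of $G$ $r$-dominates either all of $U$ or at most $\varepsilon|U|$ vertices of $U$. If $G$ is $(r,t)$-free, then $|U|\geq\varepsilon^\sigma|Z|/M$.
\end{theorem}

\begin{proof}
For each $u\in Z$, fix an in-tree of shortest paths to $u$ that spans $N_r^-(u)$. Let $P(v,u)$ be the path from $v$ to $u$ in this tree. For $X\subseteq N_r^-(u)$, let $T(X,u)$ be the subtree formed by $u$ and the paths $P(x,u)$ with $x\in X$.

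We maintain a set $X\subseteq V(G)$, initially empty, and a non-empty set $U\subseteq Z$, initially $Z$, with two invariants.
\begin{itemize}
\item[(I1)] Each $x\in X$ has the same distance $\delta(x)\leq r$ to all vertices of $U$.
\item[(I2)] For each $u\in U$, every vertex of $T(X,u)$ has at most $t$ children.
\end{itemize}
The tree $T(X,u)$ has depth at most $r$ and contains $X$. So the invariants imply $|X|\leq\sigma$.

Call a vertex $v$ \emph{new for} $u\in U$ if $\dist(v,u)\leq r$ and $\dist(v,u)<\dist(v,x)+\delta(x)$ for all $x\in X$. We need three properties of this notion.
\begin{itemize}
\item[(a)] No vertex of $X$ is new for $u$.
\item[(b)] If $v$ is new for $u$, then so is every $w$ on $P(v,u)$. Otherwise $\dist(w,u)\geq\dist(w,x)+\delta(x)$ for some $x\in X$, and adding $\dist(v,w)$ gives $\dist(v,u)\geq\dist(v,x)+\delta(x)$.
\item[(c)] If $v$ $r$-dominates $u$ and is not new for $u$, then $v$ $r$-dominates all of $U$. Indeed, in this case $\dist(v,x)+\delta(x)\leq r$ for some $x\in X$.
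\end{itemize}
Call $w$ \emph{full for} $u$ if $w$ is new for $u$ and has $t$ children in $T(X,u)$. The subtree of each child contains a vertex of $X$, so by (a) a full vertex is a center of $X$. Let $U'$ be the set of those $u\in U$ for which some vertex is full, and let $U''=U\setminus U'$. One round of the algorithm proceeds as follows.

\emph{Case 1: $|U'|\geq|U|/2$.} For each $u\in U'$, choose a vertex $w(u)$ that is full for $u$ and, subject to this, nearest to $u$. Group the vertices of $U'$ by the pair $\bigl(w(u),\dist(w(u),u)\bigr)$. Let $U^*$ be a largest group, and let $x$ be its common value of $w(u)$.

\emph{Case 2: $|U''|>|U|/2$.} If every vertex is new for at most $\varepsilon|U''|$ members of $U''$, output $U''$ and stop. By (c), this set is as required. Otherwise let $x$ be new for more than $\varepsilon|U''|$ members of $U''$. Group these members by their distance from $x$, and let $U^*$ be a largest group.

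Unless we have stopped, we replace $(X,U)$ by $(X\cup\{x\},U^*)$. This preserves (I1). To check (I2), let $u\in U^*$. In both cases $x$ is new for $u$, and no vertex of $P(x,u)-x$ is full for $u$. By (b), all these vertices are new for $u$, so each has at most $t-1$ children in $T(X,u)$. Adding $P(x,u)$ gives each of them at most one more child, and gives no child to any other vertex. So (I2) is preserved.

By (a), each replacement enlarges $X$. Hence there are at most $\min\{\sigma,|V(G)|\}$ replacements, and the running time is polynomial. Now let $G$ be $(r,t)$-free. By Lemma~\ref{lem:centers}, there are at most $(r+1)C$ groups in Case~1. In Case~2 there are at most $r+1$ groups. In both cases
\[|U^*|\geq\frac{\varepsilon|U|}{2(r+1)C}.\]
The last round loses at most a further factor $2$, which gives the claimed bound.
\end{proof}

\subsection{Neighborhood complexity and cores}

\begin{lemma}\label{lem:nc}
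If $G$ is $(r,t)$-free and $Z\subseteq V(G)$ is non-empty, then there are at most $M(3|Z|)^\sigma$ distinct sets $N_r^+(v)\cap Z$.
\end{lemma}

\begin{proof}
Let $A$ contain one vertex for each trace. Apply Theorem~\ref{thm:hom} to $A$ in the reverse of $G$, with $\varepsilon=1/(3|Z|)$. We obtain $U\subseteq A$ such that each $z\in Z$ is $r$-dominated in $G$ by all members of $U$ or by at most $\varepsilon|U|$ of them. At most $|U|/3$ members of $U$ dominate some $z$ of the second kind. All other members have the same trace, so $2|U|/3\leq1$. Thus $1=|U|\geq\varepsilon^\sigma|A|/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Start with $Z=R$, and apply Theorem~\ref{thm:hom} to $Z$ with $\varepsilon=1/(3k)$. If the resulting set $U$ has at least two vertices, remove any $u\in U$ from $Z$ and repeat.

This preserves the first property. A set $D$ of size at most $k$ that $r$-dominates $Z\setminus\{u\}$ dominates at least $|U|/2$ vertices of $U$. So one vertex of $D$ dominates more than $\varepsilon|U|$ of them, and hence it dominates $u$.

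The process stops when $|U|=1$. If $G$ is $(r,t)$-free, this implies $|Z|\leq M(3k)^\sigma$. Finally, let $A$ contain one vertex of $B$ for each trace that occurs in $B$, and apply Lemma~\ref{lem:nc}.
\end{proof}

\section{Kernelization on digraphs without shallow bicliques}

\subsection{The kernel}

\begin{theorem}\label{thm:kernel}
Fix $r\geq1$ and $t\geq2$. On $(r,t)$-free digraphs, \RB{} and \DS{r} have kernels of size $\Oof(k^{4t^{2r}})$ and can be solved in time $2^{\Oof(k\log k)}n^{\Oof(1)}$.
\end{theorem}

\begin{proof}
We may assume $R\neq\emptyset$ and $k\geq1$. Compute $Z$ and $A$ by Theorem~\ref{thm:core}. Then $|Z|=\Oof(k^\sigma)$ and $|A|=\Oof(k^{\sigma^2})$. The instance is positive exactly if at most $k$ vertices of $A$ together $r$-dominate $Z$. Trying all such subsets gives the running time.

Let $G'\subseteq G$ consist of $Z$, $A$ and one shortest path from $a$ to $z$ for all $a\in A$ and $z\in Z$ with $\dist(a,z)\leq r$. Then $(G',Z,A,k)$ is an equivalent red-blue instance. It has $\Oof(k^{\sigma^2+\sigma})$ vertices and arcs. Since $\sigma^2+\sigma<4t^{2r}$, it can be written with $\Oof(k^{4t^{2r}})$ bits.

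If $B=V(G)$, we can remove the colors by the gadget used in~\cite{Drange,KORS}. As $G'\subseteq G$, the instance is positive exactly if at most $k$ arbitrary vertices of $G'$ $r$-dominate $Z$ in $G'$. Add a source $w$ with a private path of length $r$ to each vertex of $V(G')\setminus Z$. Then $w$ belongs to every solution and $r$-dominates exactly the vertices outside $Z$. An inner vertex of a new path dominates no more of $Z$ than the last vertex of that path. So we obtain an equivalent instance of \DS{r} with parameter $k+1$.
\end{proof}

\begin{corollary}
For every $r$, \DS{r} has a polynomial kernel on every class of bounded expansion and on every nowhere crownful class.
\end{corollary}

\subsection{The degree of the kernel}

We use the following result of Cygan, Grandoni and Hermelin~\cite[Theorem~1 and Remark~1]{CGH}. For $d\geq4$ and $\varepsilon>0$, \textsc{Dominating Set} on $d$-degenerate undirected graphs has no compression of size $\Oof(k^{(d-1)(d-3)-\varepsilon})$ unless $\collapse$.

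\begin{theorem}\label{thm:degree}
Let $r\geq1$, $t\geq12$, $q=\lfloor t/2\rfloor-1$ and $\varepsilon>0$. There is a class of $(r,t)$-free digraphs of bounded expansion on which \DS{r} has no compression of size $\Oof(k^{(q^r-2)(q^r-4)-\varepsilon})$, unless $\collapse$.
\end{theorem}

\begin{proof}
Let $d=q^r-1$, and let $H$ be a $d$-degenerate graph. Order $V(H)$ so that the set $L(v)$ of earlier neighbors of each vertex $v$ has size at most $d$. We construct a digraph $G$ with two vertices $a_v,b_v$ for each $v\in V(H)$, and a source $z$ with arcs to all $a_v$. For each $v$ we add
\begin{itemize}
\item an out-tree with root $a_v$ whose leaves are the $b_u$ with $u\in L(v)\cup\{v\}$, and
\item if $L(v)\neq\emptyset$, an in-tree with root $b_v$ whose leaves are the $a_u$ with $u\in L(v)$.
\end{itemize}
In each tree all leaves have depth exactly $r$, every vertex has at most $q$ children, and the inner vertices are new. This is possible because $d+1=q^r$.

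Now $a_u$ reaches $b_v$ exactly if $u$ and $v$ are equal or adjacent, and then at distance $r$. The source $z$ $r$-dominates everything except the vertices $b_v$. For any other vertex, the $b_v$ reachable from it are all reachable from a single $a_u$. So $H$ has a dominating set of size at most $k$ exactly if $G$ has a distance-$r$ dominating set of size at most $k+1$. This gives the lower bound.

Suppose $G$ contains an $r$-biclique of order $t$. As $z$ can only be an initial vertex, $G-z$ contains one of order $t'=t-1\geq2q+1$. By their degrees, its initial vertices are of the form $a_u$ and its final vertices of the form $b_v$. A path from $a_u$ to $b_v$ lies in the out-tree of $a_u$ or in the in-tree of $b_v$. Each tree carries at most $q$ paths of the biclique, since these use distinct arcs at its root. Hence $t'^2\leq2qt'$, a contradiction.

For bounded expansion we use the characterization of~\cite{KRSW}. It suffices to order $V(G)$ so that each vertex $y$ weakly reaches boundedly many vertices. Here $y$ \emph{weakly reaches} $y'$ if $y'$ is the smallest vertex on some directed path between them, in either direction. Put $z$ first, then the pairs $a_v,b_v$ in the order of $H$, and then the inner tree vertices. An inner vertex weakly reaches only $z$ and vertices of its own tree. The vertices $a_v$ and $b_v$ weakly reach only $z$ and vertices $a_u,b_u$ with $u\in L(v)\cup\{v\}$.
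\end{proof}

For fixed $r$, the best possible degree is therefore $\Theta(t^{2r})$. In particular, the linear kernels for undirected bounded expansion~\cite{Drange} have no directed analogue.

\section{Monotone classes}

\subsection{The classification}

Suppose a monotone class contains $r$-bicliques of every order. By the bipartite Ramsey theorem, there is an $\ell\leq r$ such that it contains bicliques of every order in which all paths have length exactly $\ell$. It then contains $G_\ell(\SSS)$ for every set system $\SSS$. Coloring the vertices $a_F$ blue and the vertices $b_x$ red encodes \textsc{Set Cover}. Together with Theorem~\ref{thm:kernel}, this proves the following.

\begin{theorem}\label{thm:rb}
Let $\CCC$ be monotone and $r\geq1$. If the members of $\CCC$ are $(r,t)$-free for some $t$, then \RB{} has a polynomial kernel on $\CCC$. Otherwise it is $\W2$-hard on $\CCC$.
\end{theorem}

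Without colors, the initial vertices of a biclique have to be dominated as well, and it matters how this is done.

\begin{definition}
A \emph{rooted $r$-biclique} is an $r$-biclique together with a further vertex $z$ and a directed path of length at most $r$ from $z$ to each initial vertex. These paths pairwise share only $z$ and meet the biclique only in their last vertices. A \emph{fed $r$-biclique} is an $r$-biclique together with a further private in-neighbor for each initial vertex.
\end{definition}

\begin{theorem}\label{thm:tri}
Let $\CCC$ be monotone and $r\geq1$.
\begin{enumerate}
\item If $\CCC$ contains rooted $r$-bicliques of every order, then \DS{r'} is $\W2$-hard on $\CCC$ for some $r'\leq2r-1$.
\item If it does not, then \DS{r} can be solved on $\CCC$ in time $2^{\Oof(k^{4r+1})}n^{\Oof(1)}$.
\item If $\CCC$ contains fed $r$-bicliques of every order, then for some $r'\leq r$, \DS{r'} has no polynomial compression on $\CCC$ unless $\collapse$.
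\item If the rooted and the fed $r$-bicliques in $\CCC$ have bounded order, then \DS{r} has a polynomial kernel on $\CCC$.
\end{enumerate}
\end{theorem}

So the problem is tractable for all radii exactly if, for each $r$, the rooted $r$-bicliques have bounded order. It has polynomial kernels for all radii exactly if the same also holds for the fed $r$-bicliques. The subgraphs of fed $1$-bicliques form a class with the first property but not the second. For $r=1$ the four statements classify the single radius $1$.

\begin{lemma}\label{lem:extend}
Let $t\geq2$, and let $G$ contain no rooted $r$-biclique of order $t$.
\begin{enumerate}
\item If $G$ has a distance-$r$ dominating set of size at most $k$, then $G$ is $(r,t')$-free for $t'=k\sigma(r,t)+rt+t+1$.
\item If $G$ also contains no fed $r$-biclique of order $t$, and $S$ is its set of sources, then $G-S$ is $(r,2t^2)$-free.
\end{enumerate}
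\end{lemma}

\begin{proof}
For the first statement, suppose there is an $r$-biclique of order $t'$. Some vertex of the dominating set $r$-dominates more than $\sigma(r,t)$ of its initial vertices. Take an out-tree of shortest paths from this vertex to them. It has depth at most $r$, so some vertex $y$ has at least $t$ children. Follow the tree from $y$ through $t$ of its children, each time down to the first initial vertex after $y$. These $t$ paths have at most $rt+1$ vertices in total, so they avoid at least $t$ columns. Together with these columns they form a rooted $r$-biclique of order $t$, a contradiction.

For the second statement, suppose $G-S$ contains an $r$-biclique of order $2t^2$. Each initial vertex $a_i$ has an in-neighbor $c_i$ in $G$. If one vertex equals $c_i$ for $t$ indices $i$, we discard the column containing it, if any, and obtain a rooted $r$-biclique of order $t$. Otherwise each vertex lies in at most $t$ of the pairs $\{a_i,c_i\}$. We can then greedily choose $t$ disjoint pairs. After discarding the at most $t$ columns that contain a chosen $c_i$, we obtain a fed $r$-biclique of order $t$.
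\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
(1) By the pigeonhole principle and the Ramsey argument above, there are $m,\ell\leq r$ with the following property. For every $\SSS$, the class $\CCC$ contains $G_\ell(\SSS)$ extended by a source $z$ with a private path of length $m$ to each $a_F$. Let $r'=m+\ell-1$, and note that $r'\geq\ell$. The source $z$ $r'$-dominates everything except the vertices $b_x$. Any other vertex of a solution can be replaced by some $a_F$. So solutions of size $k+1$ correspond to set covers of size $k$.

(2) Let $t$ exceed the orders of the rooted $r$-bicliques in $\CCC$, and take $t'=\Oof(k)$ from Lemma~\ref{lem:extend}. Run the algorithm of Theorem~\ref{thm:core} with $t'$ in place of $t$. If $Z$ or $A$ exceeds the bound stated there, then $G$ is not $(r,t')$-free, and we reject. Otherwise, from $\sigma(r,t')=\Oof(k^r)$ and $M(r,t')=2^{\Oof(k^{3r})}$ we get $|A|=2^{\Oof(k^{4r})}$. We try all subsets of $A$ of size at most $k$.

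(3) There is an $\ell\leq r$ such that, for every $\SSS$, the class $\CCC$ contains $G_\ell(\SSS)$ extended by a private in-neighbor of each $a_F$. If $\SSS$ has $\mu$ sets, these in-neighbors are $\mu$ sources, and they $\ell$-dominate everything except the vertices $b_x$. So there is a distance-$\ell$ dominating set of size at most $\mu+k$ exactly if there is a cover of size at most $k$. As we may assume $k\leq\mu$, a polynomial compression would give one for \textsc{Set Cover} parameterized by $\mu$.

(4) Let $S$ be the set of sources, and reject if $|S|>k$. No path starting outside $S$ enters $S$. So it remains to $r$-dominate, in $G-S$ and with $k-|S|$ arbitrary vertices, those vertices that $S$ does not $r$-dominate. By Lemma~\ref{lem:extend}, Theorem~\ref{thm:kernel} applies to this instance. All vertices are blue, so the colors can be removed as in its proof.
\end{proof}

\subsection{A single radius}

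It is natural to hope that, as in Theorem~\ref{thm:rb}, the uncolored problem is either tractable or $\W2$-hard for each single radius. This is false unless $\mathsf{FPT}=\W1$ or $\W1=\W2$.

\begin{theorem}\label{thm:two}
There is a monotone class $\DDD$ on which \DS{2} is $\W1$-hard and fpt-reducible to a problem in $\W1$.
\end{theorem}

\begin{proof}
A \emph{frame} is built from a cubic graph $H$ and pairwise disjoint finite sets $A_u$ for $u\in V(H)$ and $B_e$ for $e\in E(H)$. It has a source $z$ with a path $z\to y_a\to a$ for every $a\in\bigcup_uA_u$, and an arc $z_e\to c_e$ for every edge $e$. Whenever $u\in e$, $a\in A_u$ and $b\in B_e$, it has a vertex $x_{ab}$ with arcs $a\to x_{ab}$, $c_e\to x_{ab}$ and $x_{ab}\to b$. Let $\DDD$ be the class of subgraphs of frames.

\emph{Hardness.} Binary constraint satisfaction on cubic constraint graphs $H$ is $\W1$-hard when parameterized by $|V(H)|$~\cite{Grohe}. Let $A_u$ be the domain of the variable $u$, where $|A_u|\geq2$. We say that $b$ is \emph{attached} to $a$ if we keep the vertex $x_{ab}$, and we delete all other vertices $x_{ab}$.

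For an edge $e=uv$, the set $B_e$ contains one vertex attached exactly to $A_u$ and one attached exactly to $A_v$. For every forbidden pair $(a,a')\in A_u\times A_v$, it contains a vertex attached exactly to $(A_u\cup A_v)\setminus\{a,a'\}$. The budget is $1+|E(H)|+|V(H)|$.

The $1+|E(H)|$ sources $2$-dominate everything outside the sets $B_e$. The vertices $y_a$ dominate nothing in these sets, and $x_{ab}$ or $b$ with $b\in B_e$ can be replaced by $c_e$. So we may assume that the rest of a solution consists of vertices $c_e$ and vertices of the sets $A_u$.

Let $Q$ be the set of those $u$ for which no vertex of $A_u$ is chosen. Then $c_e$ is chosen for every edge $e$ that meets $Q$. This requires at least $|V(H)|-|Q|+3|Q|/2$ vertices besides the sources, so $Q=\emptyset$. Thus exactly one vertex of each $A_u$ is chosen, and no $c_e$. Such a choice dominates all sets $B_e$ exactly if it avoids all forbidden pairs.

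\emph{Reduction to $\W1$.} Let $G\in\DDD$ and $k\geq1$. We use an embedding of $G$ into a frame only in the analysis. Start with the set $P$ of sources. While some vertex $v$ that is not $2$-dominated by $P$ has $|N_2^-(v)|\leq2k+3$, branch on the vertex of $N_2^-(v)$ to be added to $P$. Discard all branches with $|P|>k$. At most $(2k+3)^k$ branches remain. Fix one of them, and let $R$ be the set of vertices not $2$-dominated by $P$. A vertex $v$ outside the sets $B_e$ has $|N_2^-(v)|\leq5$, so $R\subseteq\bigcup_eB_e$.

We claim that $c_e$ $2$-dominates every $b\in R\cap B_e$. If not, each in-neighbor $x_{ab}$ of $b$ is dominated by one of $x_{ab}$, $a$ and $y_a$ that lies in $P$. The first two would dominate $b$, so $y_a\in P$. Hence $b$ has at most $k$ in-neighbors and $|N^-_2(b)|\leq2k+1$, a contradiction.

Consequently, if $R\cap B_e\neq\emptyset$, then $c_e\notin P$. So $c_e$ is not a source, and the arc $z_e\to c_e$ is present. Let $\Gamma$ be the set of out-neighbors of the sources of out-degree $1$. Then $|\Gamma|\leq k$, and the sets $R_c=R\cap N_2^+(c)$ with $c\in\Gamma$ cover $R$.

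Let $D$ be a smallest set that $2$-dominates $R$. It has at most three vertices in each $A_u$, since four could be replaced by the at most three vertices $c_e$ with $u\in e$ and $R\cap B_e\neq\emptyset$. Similarly, it has at most one vertex among $c_e$, the vertices $b\in B_e$ and their in-neighbors. So $R\cap B_e$ is dominated by at most $7$ vertices of $D$. Each $R_c$ meets at most three sets $B_e$, and hence is dominated by at most $21$ vertices of $D$.

The branch is therefore successful exactly if there are at most $k-|P|$ vertices such that each $R_c$ is dominated by at most $21$ of them. For each $c\in\Gamma$, the relation of all $21$-tuples that dominate $R_c$ is computable in polynomial time. With these relations, the existence of a successful branch is expressed by an existential first-order sentence whose length is bounded in terms of $k$. Model checking for such sentences is in $\W1$~\cite{FG}.
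\end{proof}

\begin{thebibliography}{99}

\bibitem{Chat} S.~Chatterjee, S.~Gupta, S.~Saurabh, S.~Seetharaman and A.~Upasana. Connected dominating set on semi-ladder-free graphs. arXiv:2609.39666, 2026.

\bibitem{CMR} C.~Cheng, D.~Mock and P.~Rossmanith. On the impact of stability and the Helly property on the dominating set problem. arXiv:2607.17931, 2026.

\bibitem{CGH} M.~Cygan, F.~Grandoni and D.~Hermelin. Tight kernel bounds for problems on graphs with small degeneracy. In \emph{ESA}, 2013. arXiv:1305.4914.

\bibitem{DK} A.~Dawar and S.~Kreutzer. Domination problems in nowhere-dense classes of graphs. In \emph{FSTTCS}, 2009.

\bibitem{DLS} M.~Dom, D.~Lokshtanov and S.~Saurabh. Kernelization lower bounds through colors and IDs. \emph{ACM Trans. Algorithms}, 11(2), 2014.

\bibitem{Drange} P.~G. Drange et al. Kernelization and sparseness: the case of dominating set. In \emph{STACS}, 2016. arXiv:1411.4575.

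\bibitem{DW} S.~E. Dreyfus and R.~A. Wagner. The Steiner problem in graphs. \emph{Networks}, 1, 1971.

\bibitem{Eick} K.~Eickmeyer et al. Neighborhood complexity and kernelization for nowhere dense classes of graphs. In \emph{ICALP}, 2017. arXiv:1612.08197.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35, 1960.

\bibitem{FPST} G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz and S.~Toru\'nczyk. Progressive algorithms for domination and independence. In \emph{STACS}, 2019. arXiv:1811.06799.

\bibitem{FG} J.~Flum and M.~Grohe. \emph{Parameterized Complexity Theory}. Springer, 2006.

\bibitem{Grohe} M.~Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. \emph{J. ACM}, 54(1), 2007.

\bibitem{Gui} S.~Guillemot. Parameterized covering in semi-ladder-free hypergraphs. arXiv:2311.00466, 2023.

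\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63(4), 2001.

\bibitem{Jones} M.~Jones, D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh and O.~Such\'y. Parameterized complexity of directed Steiner tree on sparse graphs. In \emph{ESA}, 2013. arXiv:1210.0260.

\bibitem{KMORS} S.~Kreutzer, I.~Muzi, P.~Ossona de Mendez, R.~Rabinovich and S.~Siebertz. Algorithmic properties of sparse digraphs. In \emph{STACS}, LIPIcs 126, 46:1--46:20, 2019.

\bibitem{KORS} S.~Kreutzer, P.~Ossona de Mendez, R.~Rabinovich and S.~Siebertz. Algorithmic properties of sparse digraphs. arXiv:1707.01701, 2017.

\bibitem{KRSW} S.~Kreutzer, R.~Rabinovich, S.~Siebertz and G.~Weberst\"adt. Structural properties and constant factor-approximation of strong distance-$r$ dominating sets in sparse directed graphs. In \emph{STACS}, LIPIcs 66, 48:1--48:15, 2017.

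\bibitem{KT} S.~Kreutzer and S.~Tazari. Directed nowhere dense classes of graphs. In \emph{SODA}, 2012.

\bibitem{MS} M.~Malliaris and S.~Shelah. Regularity lemmas for stable graphs. \emph{Trans. Amer. Math. Soc.}, 366(3), 2014.

\bibitem{PRS} G.~Philip, V.~Raman and S.~Sikdar. Polynomial kernels for dominating set in graphs of bounded degeneracy and beyond. \emph{ACM Trans. Algorithms}, 9(1), 2012.

\end{thebibliography}
\end{document}
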